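\documentclass[a4paper,11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\title{\sffamily\bfseries Optimal and universal convergence of coranks of random R\'edei matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koymans and Pagano bounded the $l^1$-distance from the corank distribution of $r \times r$ R\'edei matrices to the Cohen--Lenstra measure by $C\rho^r$, for unspecified $C > 0$ and $\rho < 1$. We compute the corank distribution exactly and determine all admissible pairs $(C, \rho)$. The distance is asymptotic to $\frac{11}{9} \prod_{i \geq 1}(1 - 2^{-i}) \cdot (3/4)^r$. This asymptotic persists for arbitrary independent entries that take each value with probability at most $\beta < 3/4$, and the threshold $3/4$ is sharp.

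More generally, we treat matrices $A$ over $\FF_q$ for which $A - A^T$ is a prescribed matrix of rank $2m$. We find the limiting distribution for each $m$, and we show that for uniform entries the distance to the Cohen--Lenstra measure is $q^{-2m - 2}$ up to absolute constants.
\end{abstract}

\section{Introduction}
In $1934$ R\'edei \cite{Redei} expressed the $4$-rank of the narrow class group of a quadratic field through the corank of a matrix of Legendre symbols. Because of quadratic reciprocity, half of the entries of this matrix determine the other half. In $1984$ Gerth \cite{Gerth} showed that a large random matrix of this shape nevertheless has the corank statistics of an unconstrained one. This brought the prime $2$ within the scope of the heuristics of Cohen and Lenstra \cite{CL}. A rate of convergence in Gerth's theorem is needed in the work of Smith \cite{Smith}, and it was supplied in $2020$ by Koymans and Pagano \cite{KP}.

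Let us recall their result. For $0 \leq \kappa \leq r$ let $B_\kappa$ be the $r \times r$ matrix over $\FF_2$ with $B_\kappa(i, j) = 1$ exactly when $i \neq j$ and $i, j \leq \kappa$. A \emph{R\'edei matrix} with parameter $\kappa$ is a matrix $A$ with $A - A^T = B_\kappa$. Choose $\kappa$ with probability $2^{-r} \binom{r}{\kappa}$, then choose $A$ uniformly, and write $\mu_r$ for the distribution of the corank of $A$. For a prime power $q$ put
\[
\eta_k(q) := \prod_{i = 1}^k (1 - q^{-i}), \qquad \pi(j) := q^{-j^2} \eta_\infty(q) \eta_j(q)^{-2}.
\]
Thus $\pi$ is the limiting corank distribution of uniform square matrices over $\FF_q$. Whenever R\'edei matrices are discussed we take $q = 2$. Then \cite[Theorem 1.1]{KP} asserts that
\begin{equation}
\label{eKP}
\|\mu_r - \pi\|_1 \leq C \cdot \rho^r \quad \text{for all } r \geq 0,
\end{equation}
with some $C > 0$ and $\rho \in (0, 1)$. The proof uses an ergodic theorem and leaves both constants unspecified.

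In $2026$ Gorokhovsky and Liu \cite{GL} found a second proof. They work over any finite field with \emph{$B$-symmetric} matrices, meaning that $A - A^T$ equals a given alternating $n \times n$ matrix $B$, and they obtain effective convergence to $\pi$ when the rank of $B$ is at least of order $\log n$. Gorokhovsky \cite{Gor} then proved convergence of the whole cokernel over $\Z_p$, for non-uniform entries, as soon as the rank of $B$ modulo $p$ tends to infinity. That theorem has no rate, and the limit for bounded rank is left undetermined. Sharp rates are known for uniform unconstrained, symmetric and alternating matrices, by work of Fulman and Goldstein \cite{FG} and of Xu and Zhu \cite{XZ}. For R\'edei matrices the true rate does not seem to have been determined.

Our first result is the optimal form of (\ref{eKP}).

\begin{theorem}
\label{tMain}
We have
\[
\|\mu_r - \pi\|_1 = \frac{11}{9} \eta_\infty(2) \left(\frac34\right)^r + O\left(\left(\frac58\right)^r\right).
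\]
Furthermore, (\ref{eKP}) holds if and only if $\rho \geq 3/4$ and $C \geq 2 - 2\eta_\infty(2) = 1.422\ldots$.
\end{theorem}

Proposition \ref{pExact} gives a finite formula for $\mu_r$, and Theorem \ref{tExpansion} gives all terms of its expansion down to $O(2^{-r})$. The Pellian families of \cite{KP} are treated in Theorem \ref{tPell}.

We next remove the hypothesis that the entries are uniform. Choose $\kappa$ as before. Given $\kappa$, let the entries $A(i, j)$ with $i \leq j$ be independent, with distributions that may depend on $r, \kappa, i, j$, and define the other entries by $A - A^T = B_\kappa$. Write $\widetilde{\mu}_r$ for the resulting corank distribution.

\begin{theorem}
\label{tBiased}
Let $1/2 < \beta < 1$, and suppose that, given $\kappa$, each entry takes each value with probability at most $\beta$. Then we have the following. \\
$(1)$ We have $\|\widetilde{\mu}_r - \mu_r\|_1 \ll_\beta r\beta^r$. In particular, if $\beta < 3/4$, then
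\[
\|\widetilde{\mu}_r - \pi\|_1 \sim \frac{11}{9} \eta_\infty(2) \left(\frac34\right)^r.
\]
$(2)$ If $\beta \geq 3/4$ and every $A(i, j)$ with $i \leq j$ vanishes with probability exactly $\beta$, given $\kappa$, then
\[
\|\widetilde{\mu}_r - \pi\|_1 = 2\eta_\infty(2) \, r\beta^r + O_\beta(\beta^r).
\]
\end{theorem}

Both theorems come from results that hold for each individual $B$ and over every finite field. Write $\mu_{n, m}$ for the corank distribution of a uniform $B$-symmetric $n \times n$ matrix over $\FF_q$, where $B$ has rank $2m$. Alternating matrices of equal rank are congruent, so the choice of $B$ is immaterial.

\begin{theorem}
\label{tGeneral}
Let $q$ be a prime power, let $n \geq 1$ and let $0 \leq 2m \leq n$. Then
\[
\frac12 \, q^{-2m - 2} \leq \|\mu_{n, m} - \pi\|_1 \leq 33 \, q^{-2m - 2}.
\]
\end{theorem}

For fixed $m$, the measures $\mu_{n, m}$ converge to an explicit measure $\nu_m$, see Theorem \ref{tLimit}. These measures interpolate between the distribution for symmetric matrices and $\pi$. By Theorem \ref{tUniversal} they are also the limits for non-uniform entries, with an exponential rate. For coranks this settles the case of bounded rank that remained open in \cite{Gor}. Quantitative universality for $m = 0$ was studied earlier by Ferber, Jain, Sah and Sawhney \cite{FJSS}, for random signs, and by Shen \cite{Shen}.

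Theorem \ref{tGeneral} explains the number $3/4$. For given $\kappa$ the distance to $\pi$ is of order $2^{-\kappa}$, and the mean of $2^{-\kappa}$ is $(3/4)^r$. This mean is dominated by the atypical matrices with $\kappa$ near $r/3$.

We do not use Markov chains. As in \cite{Gor, GL}, we start from the probability that a given subspace lies in the kernel, which leads to the isotropic subspaces of $B$. That such moments can be inverted is well known, see \cite{FK, SW}. We carry out the inversion with a power bounded operator on $l^1$, so that identities between generating series turn into $l^1$-estimates. For non-uniform entries we use Fourier expansion, as Wood \cite{Wood} does for symmetric matrices. The main new step there is a weighted count of quadratic forms of low rank, which controls moments of order up to a constant times $n$.

\section{An inversion theorem for corank distributions}
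Fix a prime power $q$. We write $\binom{n}{k}_q$ for the number of $k$-dimensional subspaces of $\FF_q^n$, and recall that
\begin{equation}
\label{eBinom}
q^{k(n - k)} \leq \binom{n}{k}_q \leq 4q^{k(n - k)} \quad \text{for } 0 \leq k \leq n.
\end{equation}
Let $\delta_j \in l^1(\Z_{\geq 0})$ be the point mass at $j$. Define two operators on $l^1(\Z_{\geq 0})$ by
\[
\tau \delta_j := \delta_{j + 1}, \qquad Z\delta_j := q^{-j}(\delta_j - \delta_{j + 1}).
\]
If we identify $\delta_j$ with the monomial $w^j$, then $Z$ sends $g(w)$ to $(1 - w)g(w/q)$. Hence
\begin{equation}
\label{ePower}
(Z^k g)(w) = g(q^{-k}w) \prod_{i = 0}^{k - 1} (1 - q^{-i}w), \qquad \|Z^k\| \leq \prod_{i = 0}^{k - 1} (1 + q^{-i}) < 5.
\end{equation}
In particular $\|Z\| \leq 2$ and $\|Z^2\| \leq 3$. For a power series $f(z)$, let $\|f\|_*$ be the sum of the absolute values of its coefficients. If this is finite, we put
\[
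[f] := f(Z) \delta_0.
\]
Then $\|[f]\|_1 \leq 5\|f\|_*$, $[fg] = f(Z)[g]$ and $[f](0) = f(1)$.

Let $A$ be any random $n \times n$ matrix over $\FF_q$, with corank distribution $\mu_A$. Put
\[
c_k(A) := q^{\binom k2} \sum_{\dim U = k} \PP(AU = 0), \qquad f_A(z) := \sum_{k \geq 0} c_k(A) (-z)^k,
\]
where $U$ runs over subspaces of $\FF_q^n$.

\begin{theorem}
\label{tInversion}
We have $\mu_A = [f_A]$. Moreover, for every integer $K \geq 0$,
\[
\Big\|\mu_A - \sum_{k < K} c_k(A) (-Z)^k \delta_0\Big\|_1 \ll c_K(A)
\]
with an absolute implied constant.
\end{theorem}

\begin{proof}
By linearity and the triangle inequality we may assume that $A$ is deterministic, of corank $j$. The $q$-binomial theorem gives
\begin{equation}
\label{ePoint}
f_A(z) = \sum_k q^{\binom k2} \binom jk_q (-z)^k = \prod_{i = 0}^{j - 1} (1 - q^i z).
\end{equation}
Since $(1 - q^i Z)\delta_i = \delta_{i + 1}$, we get $[f_A] = \delta_j$. This also proves the second claim if $j < K$. If $j \geq K$, the left hand side is at most $1 + 5\sum_{k < K} c_k(A)$. By (\ref{eBinom}) we have $c_k(A) \asymp q^{kj - k(k + 1)/2}$ for $k \leq j$, and the exponent increases by $j - k - 1$ from $k$ to $k + 1$. So this bound is $O(c_K(A))$.
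\end{proof}

Equation (\ref{ePoint}) also shows that
\begin{equation}
\label{eShift}
[(1 - z) f_A(qz)] = \tau \mu_A.
\end{equation}
For a uniform $n \times n$ matrix we have $\PP(AU = 0) = q^{-nk}$, so that $f_A(z) = \prod_{i = 1}^n (1 - q^{-i}z)$. Letting $n \to \infty$ we obtain
\begin{equation}
\label{ePi}
\pi = [F_\infty], \qquad F_\infty(z) := \prod_{i \geq 1} (1 - q^{-i}z).
\end{equation}

\begin{lemma}
\label{lProfile}
Let $q = 2$. Then
\[
(Z\pi)(j) = (2 - 2^j)\pi(j), \qquad (Z^2\pi)(j) = \tfrac12(4^j - 6 \cdot 2^j + 7)\pi(j).
\]
Furthermore, $\|Z^2\pi\|_1 = \frac{22}{9}\eta_\infty(2)$ and $\|Z^2\pi - 2Z\pi\|_1 = 4\eta_\infty(2)$.
\end{lemma}

\begin{proof}
The formulas follow from $(Z\mu)(j) = 2^{-j}(\mu(j) - 2\mu(j - 1))$ and $2\pi(j - 1) = (2^j - 1)^2 \pi(j)$. An element in the image of $Z$ has total mass zero, so its norm is twice that of its negative part. The negative values of $Z^2\pi$ are $-\eta_\infty(2)$ and $-\frac29\eta_\infty(2)$, at $j = 1, 2$. Those of $Z^2\pi - 2Z\pi$ occur at $j = 0, 1$, and both equal $-\eta_\infty(2)$.
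\end{proof}

\section{The equilibrium for $B$-symmetric matrices}
Let $B$ be an alternating form of rank $2m$ on $V := \FF_q^n$. A subspace $U$ is \emph{isotropic} if $B$ vanishes on $U \times U$. In this section $A$ is a uniform $B$-symmetric matrix, and we abbreviate
\[
x := q^{-2m}, \qquad y := q^{-n}, \qquad c_k(n, m) := c_k(A), \qquad f_{n, m} := f_A.
\]

\subsection{The exact distribution}
The kernel of a $B$-symmetric matrix is isotropic. Conversely, let $U$ be isotropic of dimension $k$. In a basis of $V$ that extends a basis of $U$, the equation $AU = 0$ prescribes $nk - \binom k2$ independent uniform entries. Therefore
\begin{equation}
\label{eIso}
f_{n, m}(z) = \sum_{k \geq 0} \ \sum_{\substack{U \text{ isotropic} \\ \dim U = k}} q^{k(k - 1) - nk} (-z)^k, \qquad c_k(n, m) \leq 4q^{-k}.
\end{equation}
For non-zero $u \in V$, let $g_u(z)$ be the part of this sum with $u \in U$. If $u \in \ker B$, such $U$ correspond to the isotropic subspaces of $V/\langle u \rangle$. Otherwise they correspond to those of $u^\perp/\langle u \rangle$. Comparing the exponents of $q$ gives
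\begin{equation}
\label{eg}
g_u(z) =
\begin{cases}
-q^{-n} z f_{n - 1, m}(qz) & \text{if } u \in \ker B, \\
-q^{-n} z f_{n - 2, m - 1}(z) & \text{if } u \notin \ker B.
\end{cases}
\end{equation}

\begin{lemma}
For $n \geq 2m$ we have
\begin{align}
f_{n + 1, m}(z) &= f_{n, m}(z) - q^{-n - 1} z f_{n, m}(qz), \label{eR1} \\
f_{n, m}(qz) &= f_{n, m}(z) - (x - y) z f_{n - 1, m}(qz) - (1 - x) z f_{n - 2, m - 1}(z). \label{eR2}
\end{align}
Here and below, a term whose coefficient $x - y$ or $1 - x$ vanishes is omitted.
\end{lemma}

\begin{proof}
Adjoin to $V$ a vector $u$ orthogonal to everything. Each $k$-dimensional isotropic subspace of $V$ has $q^k$ lifts not containing $u$, and together these contribute $f_{n, m}(z)$. The subspaces containing $u$ are counted by (\ref{eg}). This proves (\ref{eR1}). Next, a $k$-dimensional subspace of $V$ has $q^k - 1$ non-zero vectors, so $\sum_{u \neq 0} g_u(z) = f_{n, m}(qz) - f_{n, m}(z)$. Now (\ref{eR2}) follows from (\ref{eg}) and $|\ker B| = q^{n - 2m}$.
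\end{proof}

\begin{proposition}
\label{pExact}
Define numbers $S_k$ by
\[
\sum_{k \geq 0} S_k z^k = \prod_{i = 2m + 1}^n (1 + q^{-i}z) \cdot \sum_{k = 0}^m \frac{\prod_{i = 0}^{k - 1}(1 - q^{2i - 2m})}{|\mathrm{GL}_k(\FF_q)|} z^k.
\]
Then $c_k(n, m) = q^{\binom k2} S_k$ and
\[
\mu_{n, m}(j) = \sum_{k \geq j} (-1)^{k - j} q^{\binom{k - j}{2}} \binom kj_q S_k.
\]
\end{proposition}

\begin{proof}
A symplectic space of dimension $2m$ has $\prod_{i < k}(q^{2m - i} - q^i)$ linearly independent $k$-tuples with isotropic span. This gives the first claim for $n = 2m$, and (\ref{eR1}) extends it to all $n$. By (\ref{ePower}) we have $q^{\binom k2}(-Z)^k\delta_0 = \prod_{i < k}(w - q^i)$. The second claim follows from Theorem \ref{tInversion} on taking the coefficient of $w^j$.
\end{proof}

\subsection{The limiting distributions}
Define
\[
F_m(z) := F_\infty(z) \prod_{i > m} (1 - q^{-2i}z^2)^{-1}, \qquad \nu_m := [F_m].
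\]
By (\ref{ePi}) and Euler's expansion of the product we have
\begin{equation}
\label{eNu}
\nu_m = \sum_{s \geq 0} \frac{q^{-2s(m + 1)}}{\eta_s(q^2)} Z^{2s}\pi, \qquad \nu_m(0) = \eta_\infty(q) \prod_{i > m}(1 - q^{-2i})^{-1}.
\end{equation}
We also put $\Delta_{n, m} := [f_{n, m}(qz)]$. For $m = 0$, the order of the next estimate was found in \cite{FG}.

\begin{theorem}
\label{tLimit}
As $n \to \infty$, the number $c_k(n, m)$ increases to the coefficient of $z^k$ in $F_m(-z)$. The element $\nu_m$ is a probability measure, and for all $n \geq 2m$ we have $\|\Delta_{n, m}\|_1 \leq 5$ and
\[
\|\mu_{n, m} - \nu_m\|_1 \leq \frac{6 q^{-n}}{q - 1}.
\]
\end{theorem}

\begin{proof}
By (\ref{eR1}), $c_k(n, m)$ is non-decreasing in $n$. By (\ref{eIso}), $f_{n, m}$ therefore converges for $\|\cdot\|_*$ to a series $G_m$ with $G_m(0) = 1$. Equation (\ref{eR2}) gives the formal identity
\[
(1 + xz) G_m(qz) = G_m(z) - (1 - x) z G_{m - 1}(z).
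\]
It determines all coefficients of all $G_m$, by induction on $m$ and on the degree. The $F_m$ satisfy the same identity, because
\[
F_m(qz) = \frac{1 - z}{1 - xz^2} F_m(z), \qquad F_{m - 1}(z) = \frac{F_m(z)}{1 - xz^2}.
\]
Hence $G_m = F_m$, and $\mu_{n, m} \to \nu_m$ in $l^1$.

A uniform alternating matrix kills a given $k$-dimensional subspace with probability $q^{\binom{k + 1}{2} - nk}$. So $\Delta_{n, 0}$ is its corank distribution, and has norm $1$. For $m \geq 1$ we have by (\ref{eR2})
\begin{equation}
\label{eDelta}
\Delta_{n, m} = \mu_{n, m} - (x - y) Z\Delta_{n - 1, m} - (1 - x) Z\mu_{n - 2, m - 1}.
\end{equation}
Induction on $n$ gives $\|\Delta_{n, m}\|_1 \leq 1 + 10x + 2(1 - x) \leq 5$. Finally, (\ref{eR1}) and (\ref{eShift}) show that
\begin{equation}
\label{eStep}
\mu_{n, m} - \mu_{n + 1, m} = q^{-n - 1} Z\Delta_{n, m} = q^{-n - 1}(\Delta_{n, m} - \tau\mu_{n, m}).
\end{equation}
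This has norm at most $6q^{-n - 1}$, and we sum over $n$.
\end{proof}

\subsection{The distance to the Cohen--Lenstra measure}
The lower bound in Theorem \ref{tGeneral} comes from the probability that $A$ is invertible. Put $\alpha_e := 0$ for odd $e$ and $\alpha_e := \prod_{i = 1}^{e/2}(1 - q^{1 - 2i})$ for even $e$. This is the classical probability that a uniform alternating $e \times e$ matrix is invertible.

\begin{proposition}
\label{pInvertible}
We have
\[
\mu_{n, m}(0) = \nu_m(0) + (-1)^m \sum_{N \geq n} \alpha_{N - 2m} \, q^{-(m + 1)(N - m + 1)}.
\]
\end{proposition}

\begin{proof}
Put $b_{n, m} := f_{n, m}(q) = \Delta_{n, m}(0)$. By (\ref{eR1}) at $z = 1$ it suffices to prove that
\begin{equation}
\label{eb}
b_{n, m} = (-1)^m q^{-m(n - m)} \alpha_{n - 2m}.
\end{equation}
For $m = 0$ this follows from the description of $\Delta_{n, 0}$ above. Let $m \geq 1$ and write $(a; q)_k := \prod_{i = 0}^{k - 1}(1 - aq^i)$. The $q$-Chu--Vandermonde identity \cite[(1.5.3)]{GR} gives
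\[
\sum_{k = 0}^m \frac{(q^{-m}; q)_k (a; q)_k}{(q; q)_k} q^k = a^m.
\]
For $a = -q^{-m}$ the left hand side is $b_{2m, m}$, by Proposition \ref{pExact}. So (\ref{eb}) holds for $n = 2m$. Now take (\ref{eR2}) at $z = 1$ for $n + 1$ and for $n$, subtract, and use (\ref{eR1}) twice. The result is
\[
b_{n + 1, m} = (x - y) b_{n - 1, m} + (1 - x)(b_{n, m} + qy \, b_{n - 2, m - 1}).
\]
By induction on $m$ and $n$ the last bracket vanishes, and (\ref{eb}) follows for $n + 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tGeneral}]
We have $\nu_i - \nu_{i + 1} = q^{-2i - 2}Z^2\nu_i$, and $\nu_i \to \pi$ by (\ref{eNu}). Hence
\begin{equation}
\label{eNuPi}
\|\nu_m - \pi\|_1 \leq \frac{q^{-2m}}{q^2 - 1} \sup_{i \geq m} \|Z^2\nu_i\|_1 \leq 4q^{-2m - 2}.
\end{equation}
With Theorem \ref{tLimit} this gives the upper bound $16q^{-2m - 2}$ for $n > 2m$. Now let $n = 2m \geq 2$, and write $\mu := \mu_{2m, m}$ and $\mu' := \mu_{2m - 2, m - 1}$. Since $c_1 \leq 1/(q - 1)$ for both measures, they are within $4/q$ of $\delta_0$. By (\ref{eDelta}) and $(1 - \tau)\delta_0 = Z\delta_0$,
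\[
\Delta_{2m, m} - \tau\mu = (1 - \tau)(\mu - \delta_0) - Z\big((1 - x)\mu' - \delta_0\big).
\]
This has norm at most $16/q + 2x \leq 17/q$. So (\ref{eStep}) gives $\|\mu_{2m, m} - \mu_{2m + 1, m}\|_1 \leq 17q^{-2m - 2}$, which completes the upper bound.

For the lower bound we use $\|\mu_{n, m} - \pi\|_1 \geq 2|\mu_{n, m}(j) - \pi(j)|$. If $(n, m) = (2, 1)$, then $\mu_{n, m}(2) = 0$ and $\pi(2) > q^{-4}/4$. In all other cases we take $j = 0$. By (\ref{eNu}),
\[
\nu_m(0) - \pi(0) \geq \frac{\eta_\infty(q)}{1 - q^{-2}} q^{-2m - 2} > \frac13 q^{-2m - 2}.
\]
A negative term in Proposition \ref{pInvertible} has $m$ odd and $N$ even. Then $N - m$ is odd, and it is at least $3$ because $(n, m) \neq (2, 1)$. These terms have total size at most $\sum_{l \geq 2} q^{-(2m + 2)l} \leq \frac{1}{15} q^{-2m - 2}$. Since $\frac13 - \frac1{15} > \frac14$, the theorem follows.
\end{proof}

\section{The equilibrium for non-uniform entries}
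Fix $\lambda \in (0, 1)$ and a non-trivial additive character $\psi$ of $\FF_q$. In this section $A$ is a random $B$-symmetric matrix whose entries $A(i, j)$ with $i \leq j$ are independent and satisfy
\[
|\EE \, \psi(aA(i, j))| \leq \lambda \quad \text{for all } a \in \FF_q^\times.
\]
We put
\[
\beta := \frac{1 + (q - 1)\lambda}{q}.
\]
For $q = 2$ the hypothesis says exactly that each value has probability at most $\beta$. For any prime $q$, it holds with some $\lambda < 1$ as soon as the probabilities of the values are bounded away from $1$. Implied constants may now depend on $q$ and $\lambda$.

\begin{theorem}
\label{tUniversal}
There are $c > 0$ and $m_0$, depending only on $q$ and $\lambda$, such that
\[
\|\mu_A - \mu_{n, m}\|_1 \ll
\begin{cases}
e^{-cn} & \text{for all } m, \\
n\beta^n & \text{for } m \geq m_0.
\end{cases}
\]
\end{theorem}

We shall see that the second bound is attained for $q = 2$. We do not determine the best value of $c$.

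\subsection{Quadratic forms of low rank}
Let $e_1, \dots, e_n$ be the standard basis of $V$. We view $\Sym^2 V$ as the space of homogeneous quadratic polynomials in the $e_i$. For an element of $V$ or $\Sym^2 V$, we write $\wt$ for its number of non-zero coefficients. Thus
\[
\sum_{v \in V} \lambda^{\wt(v)} = (q\beta)^n.
\]
For a symmetric matrix $M$, we write $\wt(M)$ for the number of non-zero entries strictly above the diagonal. Fix a constant $L$ with $q^2\lambda^L \leq 1$.

\begin{lemma}
\label{lMatrices}
For every $\epsilon > 0$ there is $\gamma > 0$ such that, for all large $n$ and $1 \leq d \leq \gamma n$,
\[
Y_d := \sum_{\substack{M = M^T \\ \rk M \leq d}} \lambda^{\wt(M)} \leq (q\beta)^{n\lfloor d/2 \rfloor} e^{\epsilon nd}.
\]
\end{lemma}

\begin{proof}
Given $d$ vectors, at most $q^{d^2}$ symmetric matrices have their rows in the span of these vectors. In particular there are at most $q^{Nd + d^2}$ symmetric $N \times N$ matrices of rank at most $d$. So the $M$ with $\wt(M) \geq Lnd$ contribute at most $1$.

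Choose $\theta > 0$ so small that, for large $n$, at most $e^{\epsilon n/2}$ vectors have weight at most $\theta n + 1$. Let $\wt(M) < Lnd$. Let $I$ index the rows of $M$ with more than $\theta n$ non-zero off-diagonal entries, and let $J$ be its complement. Then $|I| \leq 2Ld/\theta$. Choose a minimal $I' \subseteq I$ such that the rows of the block $M_{I'J}$ span those of $M_{IJ}$ modulo the row space of $M_{JJ}$. The columns of $M$ indexed by $J$ have rank $\rk M_{JJ} + |I'|$, and by symmetry so do the rows indexed by $J$. The Frobenius rank inequality gives
\[
d \geq \rk M \geq 2(\rk M_{JJ} + |I'|) - \rk M_{JJ} \geq 2|I'|.
\]

We now choose $M$ in stages. There are at most $(2n + 1)^{2Ld/\theta}$ choices for $(I, I')$. The row space of $M_{JJ}$ is spanned by $d$ vectors of weight at most $\theta n + 1$, so there are at most $e^{\epsilon nd/2}q^{d^2}$ choices for $M_{JJ}$. We sum over all possible blocks $M_{I'J}$, keeping only their contribution to $\wt(M)$. This gives a factor at most $(q\beta)^{n\lfloor d/2 \rfloor}$. Then there are at most $q^{d|I|}$ choices for the rest of $M_{IJ}$, and at most $q^{d|I| + d^2}$ for $M_{II}$. Altogether
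\[
Y_d \leq 1 + (q\beta)^{n\lfloor d/2 \rfloor} \exp\left(\tfrac12\epsilon nd + O_\epsilon(d\log n + d^2)\right),
\]
which proves the lemma.
\end{proof}

For $Q \in \Sym^2 V$, let $h(Q)$ be the least $h$ such that $Q = u_1v_1 + \dots + u_hv_h$ with $u_i, v_i \in V$.

\begin{lemma}
\label{lForms}
For every $\epsilon > 0$ there is $\gamma > 0$ such that, for all large $n$ and $1 \leq h \leq \gamma n$,
\[
\sum_{h(Q) = h} \lambda^{\wt(Q)} \leq (q\beta e^\epsilon)^{nh}.
\]
\end{lemma}

\begin{proof}
Attach to $Q = \sum u_iv_i$ the matrix $M := \sum (u_iv_i^T + v_iu_i^T)$. It has rank at most $2h$, and for $i < j$ the entry $M(i, j)$ is the coefficient of $e_ie_j$ in $Q$. If $\rk M = 2h$, then $Q \in \Sym^2(\mathrm{Im} \, M)$, which leaves at most $q^{3h^2}$ choices for $Q$ given $M$. If $\rk M < 2h$, we sum freely over the coefficients of the $e_i^2$. Our sum is thus at most $q^{3h^2}Y_{2h} + (q\beta)^nY_{2h - 1}$. Apply Lemma \ref{lMatrices} with $\epsilon/4$, and decrease $\gamma$.
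\end{proof}

For $h = 1$ we need more precision. Put $\mathcal{E} := \{e_iv : 1 \leq i \leq n, \ v \in V \setminus \{0\}\}$.

\begin{lemma}
\label{lProducts}
We have
\[
\sum_{Q \in \mathcal{E}} \lambda^{\wt(Q)} \leq n(q\beta)^n, \qquad \sum_{\substack{h(Q) = 1 \\ Q \notin \mathcal{E}}} \lambda^{\wt(Q)} \ll (q\beta)^n.
\]
\end{lemma}

\begin{proof}
The first bound holds because $\wt(e_iv) = \wt(v)$. In the second sum $Q = uv$ with $\wt(u), \wt(v) \geq 2$. If $u$ and $v$ are proportional, then $\wt(uv) \geq \wt(u)$, so these pairs contribute $O((q\beta)^n)$. The pairs with $\wt(uv) \geq Ln$ contribute at most $1$.

For a remaining pair put $p_j := (u(j), v(j)) \in \FF_q^2$. For $i \neq j$, the coefficient of $e_ie_j$ in $uv$ is the pairing of $p_i$ and $p_j$ under the non-degenerate form $((a, b), (a', b')) \mapsto ab' + a'b$. Consider the values taken by more than $n^{2/3}$ of the $p_j$. For large $n$ they are orthogonal to each other and to themselves, since $\wt(uv) < Ln$. So there is a line $\ell = \ell^\perp$ such that $I := \{i : p_i \notin \ell\}$ has at most $q^2n^{2/3}$ elements.

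Let $p_j \in \ell \setminus \{0\}$. Then $e_ie_j$ occurs in $uv$ for all $i \in I$. If $\ell$ is a coordinate axis, then $I$ is the support of $u$ or of $v$, so $|I| \geq 2$. Otherwise $e_j^2$ occurs in $uv$, and $|I| \geq 1$ as $u$ and $v$ are not proportional. In both cases each such $j$ accounts for two monomials of its own. There are $e^{o(n)}$ choices for $\ell$, $I$ and $(p_i)_{i \in I}$. The remaining pairs therefore contribute at most $e^{o(n)}(1 + (q - 1)\lambda^2)^n \ll (q\beta)^n$.
\end{proof}

\subsection{Comparison with uniform entries}
\begin{proof}[Proof of Theorem \ref{tUniversal}]
We may assume that $n$ is large. Let $U$ be isotropic of dimension $k$. Extend $\langle v \otimes u, A \rangle := v^TAu$ linearly to $V \otimes U$. By orthogonality of characters,
\[
\PP(AU = 0) = q^{-nk} \sum_{T \in V \otimes U} \EE \, \psi(\langle T, A \rangle).
\]
Let $VU$ be the image of $V \otimes U$ in $\Sym^2 V$. The kernel of this map has dimension $\binom k2$ and is spanned by the tensors $u \otimes u' - u' \otimes u$ with $u, u' \in U$. These pair to zero with $A$, since $U$ is isotropic. So the expectation depends only on $U$ and the image $Q$ of $T$, and we call it $\phi_U(Q)$. If $Q = \sum_{i \leq j} Q_{ij}e_ie_j$, then $\langle T, A \rangle$ differs from $\sum_{i \leq j} Q_{ij}A(i, j)$ by a constant. Hence $|\phi_U(Q)| \leq \lambda^{\wt(Q)}$, and clearly $\phi_U(0) = 1$. Comparing with (\ref{eIso}) we get
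\[
f_A - f_{n, m} = \sum_{Q \neq 0} \Phi_Q, \qquad \Phi_Q(z) := \sum_{k \geq 0} \ \sum_{\substack{U \text{ isotropic} \\ \dim U = k, \ Q \in VU}} \phi_U(Q) \, q^{k(k - 1) - nk} (-z)^k.
\]

Let $h := h(Q)$, and choose $E \subseteq V$ of dimension at most $2h$ with $Q \in \Sym^2 E$. If $Q \in VU$, then $Q$ vanishes in $\Sym^2(E/E \cap U) \subseteq \Sym^2(V/U)$, which forces $\dim(E \cap U) \geq h$. So at most $\binom{2h}{h}_q \binom{n - h}{k - h}_q$ subspaces of dimension $k$ occur. By (\ref{eBinom}), the coefficient of $z^k$ in $\Phi_Q$ vanishes for $k < h$, and otherwise has size at most
\[
16 \, \lambda^{\wt(Q)} q^{-k + h(h + k - n)}.
\]
Choose $\epsilon$ and $\gamma$ in Lemma \ref{lForms} so small that $q^{2\gamma}e^\epsilon \leq \beta^{-1/2}$, and put $K := \lfloor \gamma n \rfloor$. Let $\Phi_Q^{\leq K}$ be the part of $\Phi_Q$ of degree at most $K$. Then for every $h \geq 1$
\begin{equation}
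\label{eh}
\sum_{h(Q) = h} \|\Phi_Q^{\leq K}\|_* \ll (q^{2\gamma}e^\epsilon\beta)^{nh} \leq \beta^{nh/2}.
\end{equation}
Apply Theorem \ref{tInversion} to $A$ and to the uniform matrix. With (\ref{eIso}) and (\ref{eh}) this gives
\[
\|\mu_A - \mu_{n, m}\|_1 \ll c_K(n, m) + \sum_{k \leq K} |c_k(A) - c_k(n, m)| \ll q^{-K} + \beta^{n/2},
\]
which is the first bound.

Now choose $m_0 \geq 2$ with $q^{-m_0\gamma} \leq \beta$, and let $m \geq m_0$. The coefficients of $F_m(-z)$ are non-negative and decrease with $m$, and $F_{m_0}(-z)$ converges at $z = q^{m_0}$. So Theorem \ref{tLimit} gives $c_k(N, m) \ll q^{-m_0k}$ for all $N \geq 2m$. In particular $c_K(n, m) \ll \beta^n$. Together with (\ref{eIso}) and (\ref{eg}), it also shows that
\begin{equation}
\label{egBound}
\text{the coefficient of } z^k \text{ in } g_u \text{ is } O(q^{-n - k}) \text{ for all } u \neq 0.
\end{equation}
A product $uv$ lies in $VU$ if and only if $u \in U$ or $v \in U$, because the symmetric algebra of $V/U$ is a domain. The coefficient of $z^k$ in $\Phi_{uv}$ is therefore $O(q^{-n - k}\lambda^{\wt(uv)})$.

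By Lemma \ref{lProducts}, the $\Phi_Q$ with $h(Q) = 1$ and $Q \notin \mathcal{E}$ have total norm $O(\beta^n)$. So do the terms of degree at least $K$ of the $\Phi_Q$ with $Q \in \mathcal{E}$. By (\ref{eh}), so do the $\Phi_Q^{\leq K}$ with $h(Q) \geq 2$. Hence $c_K(A) \ll \beta^n$, and Theorem \ref{tInversion} yields
\begin{equation}
\label{eMainTerm}
\mu_A - \mu_{n, m} = \sum_{Q \in \mathcal{E}} [\Phi_Q] + O(\beta^n).
\end{equation}
Here and below, error terms for measures refer to the $l^1$-norm. The sum is $O(n\beta^n)$ by Lemma \ref{lProducts}.
\end{proof}

The main term of (\ref{eMainTerm}) records the zero columns and zero rows of $A$.

\begin{proposition}
\label{pZero}
Let $q = 2$ and $m \geq n/10$. Then
\[
\mu_A - \mu_{n, m} = \sum_{e_i \in \ker B} \PP(Ae_i = 0) \, Z^2\pi - \sum_{i = 1}^n \big(\PP(Ae_i = 0) + \PP(A^Te_i = 0)\big) Z\pi + O(\beta^n).
\]
\end{proposition}

\begin{proof}
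We may assume that $n$ is large, so that $m \geq m_0$. Put $\phi(v, u) := \EE \, \psi(v^TAu)$. Let $\wt(v) \geq 2$. By (\ref{eBinom}) and (\ref{egBound}), the subspaces containing both $e_i$ and $v$ contribute $O(\min(2^{k - 2n}, 2^{-n - k}))$ to the coefficient of $z^k$ in (\ref{eIso}). Hence
\[
[\Phi_{e_iv}] = \phi(v, e_i)[g_{e_i}] + \phi(e_i, v)[g_v] + O(2^{-3n/2}\lambda^{\wt(v)}).
\]
The products $e_iv$ with $\wt(v) \geq 2$ are distinct, and these errors sum to $O(\beta^n)$.

By (\ref{eg}) we have $[g_v] = -2^{-n}Z\mu_{n - 2, m - 1}$ unless $v \in \ker B$. Since $\ker B$ projects injectively to some set of $n - 2m$ coordinates, we have $\sum_{v \in \ker B} \lambda^{\wt(v)} \leq (2\beta)^{n - 2m}$. So using this value of $[g_v]$ for every $v$ costs $O(n\beta^n(2\beta)^{-2m}) = O(\beta^n)$. The terms with $\wt(v) \leq 1$ may be added or removed at a cost $O(n^22^{-n}) = O(\beta^n)$. As $\sum_v \phi(v, e_i) = 2^n\PP(Ae_i = 0)$ and $\sum_v \phi(e_i, v) = 2^n\PP(A^Te_i = 0)$, equation (\ref{eMainTerm}) becomes
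\[
\mu_A - \mu_{n, m} = \sum_{i = 1}^n \big(\PP(Ae_i = 0) \, 2^n[g_{e_i}] - \PP(A^Te_i = 0) \, Z\mu_{n - 2, m - 1}\big) + O(\beta^n).
\]
Theorem \ref{tGeneral} gives $\mu_{n - 2, m - 1} = \pi + O(4^{-m})$. If $n > 2m$, then (\ref{eDelta}) also gives $\Delta_{n - 1, m} = (1 - Z)\pi + O(4^{-m})$. All probabilities in the sum are at most $\beta^n$, so the proposition follows from (\ref{eg}).
\end{proof}

\section{Optimal rates for spaces of R\'edei matrices}
From now on $q = 2$. The kernel of the top left $\kappa \times \kappa$ block of $B_\kappa$ is trivial for even $\kappa$, and is spanned by $(1, \dots, 1)$ for odd $\kappa$. So $B_\kappa$ has rank $2m$ with $m = \lfloor \kappa/2 \rfloor$, and
\begin{equation}
\label{eMix}
\mu_r = 2^{-r} \sum_{0 \leq 2m \leq r} \binom{r + 1}{2m + 1} \mu_{r, m}.
\end{equation}

\subsection{Uniform R\'edei matrices}
Put $\rho_s := (1 + 2^{-s})/2$, so that $\rho_0, \rho_1, \rho_2, \dots$ are $1, \frac34, \frac58, \dots$.

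\begin{theorem}
\label{tExpansion}
For every $r \geq 0$ we have
\[
\Big\|\mu_r - \sum_{s \geq 0} \frac{\rho_s^{r + 1} - (1 - \rho_s)^{r + 1}}{2^s\eta_s(4)} Z^{2s}\pi\Big\|_1 \leq 6 \cdot 2^{-r}.
\]
\end{theorem}

\begin{proof}
In (\ref{eMix}) replace $\mu_{r, m}$ by $\nu_m$, using Theorem \ref{tLimit}. Then insert (\ref{eNu}) and the binomial identity
\[
2^{-r} \sum_m \binom{r + 1}{2m + 1} 4^{-sm} = 2^s\big(\rho_s^{r + 1} - (1 - \rho_s)^{r + 1}\big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
Theorem \ref{tExpansion} and (\ref{ePower}) give
\[
\mu_r = \pi + \tfrac12 (3/4)^r Z^2\pi + O((5/8)^r),
\]
so the asymptotic follows from Lemma \ref{lProfile}. Hence (\ref{eKP}) forces $\rho \geq 3/4$. For $r = 0$, the inequality (\ref{eKP}) is equivalent to $C \geq \|\delta_0 - \pi\|_1 = 2 - 2\eta_\infty(2)$. It remains to show that $\|\mu_r - \pi\|_1 \leq 1.4 \cdot (3/4)^r$ for $r \geq 1$.

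We have $\|Z^2\delta_j\|_1 = 3 \cdot 4^{-j}$ and $\nu_i(0) \leq \nu_0(0) < 7/16$. Therefore $\|Z^2\nu_i\|_1 \leq 3 \cdot \frac{37}{64}$, and (\ref{eNuPi}) gives $\|\nu_m - \pi\|_1 \leq \frac{37}{64} \cdot 4^{-m}$. The mean of $4^{-m}$ in (\ref{eMix}) is at most $\frac32(3/4)^r$. So for $r \geq 6$
\[
\|\mu_r - \pi\|_1 \leq \frac{111}{128} \left(\frac34\right)^r + 6 \cdot 2^{-r} \leq 1.4 \cdot \left(\frac34\right)^r.
\]
For $1 \leq r \leq 5$, Proposition \ref{pExact} and (\ref{eMix}) give the following values, rounded to three decimals.
\[
\begin{array}{c|ccccc}
r & 1 & 2 & 3 & 4 & 5 \\ \hline
\mu_r(0) & 0.500 & 0.438 & 0.375 & 0.351 & 0.331 \\
\mu_r(1) & 0.500 & 0.469 & 0.516 & 0.524 & 0.539 \\
\mu_r(2) & 0 & 0.094 & 0.102 & 0.117 & 0.121 \\
\|\mu_r - \pi\|_1 & 0.422 & 0.297 & 0.178 & 0.130 & 0.093
\end{array}
\]
Since $1.4 \cdot \frac34 > 1$ and $1.4 \cdot (3/4)^5 > 0.33$, the inequality holds in these cases too.
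\end{proof}

\subsection{Biased R\'edei matrices}
\begin{proof}[Proof of Theorem \ref{tBiased}]
Condition on $\kappa$ and apply Theorem \ref{tUniversal} with $\lambda = 2\beta - 1$. The probability that $\lfloor \kappa/2 \rfloor < m_0$ is $O(r^{2m_0}2^{-r}) = O(\beta^r)$. This gives $\|\widetilde{\mu}_r - \mu_r\|_1 \ll r\beta^r$, and the rest of $(1)$ follows from Theorem \ref{tMain}.

We turn to $(2)$. The event $\kappa < r/4$ has exponentially small probability. By the same argument it contributes $O(\beta^r)$ to $\widetilde{\mu}_r - \mu_r$. For $\kappa \geq r/4$ and large $r$ we use Proposition \ref{pZero}. If $i > \kappa$, then $e_i \in \ker B_\kappa$, and the $i$-th row and column each vanish with probability $\beta^r$. If $i \leq \kappa$, then
\[
\PP(Ae_i = 0) = \beta^r \left(\frac{1 - \beta}{\beta}\right)^{\kappa - i}, \qquad \PP(A^Te_i = 0) = \beta^r \left(\frac{1 - \beta}{\beta}\right)^{i - 1},
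\]
and these probabilities sum to $O(\beta^r)$. The mean of $r - \kappa$ is $r/2$, so
\[
\widetilde{\mu}_r = \mu_r + \tfrac12 r\beta^r (Z^2\pi - 2Z\pi) + O(\beta^r).
\]
For $\beta \geq 3/4$ we have $\mu_r = \pi + O(\beta^r)$, and we conclude by Lemma \ref{lProfile}.
\end{proof}

\subsection{The Pellian families}
We finish with the distributions $\mu_r(\mathrm{Pell}_1)$, $\mu_r(\mathrm{Pell}_2)$ and $\mu_r(\mathrm{Pell}_3, (a, b))$, for $a, b \in \FF_2$, that Koymans and Pagano attach to the equation $x^2 - dy^2 = l$. Write $H(t)$ for a column vector consisting of $t$ ones followed by zeros, and $R(t)$ for a uniform R\'edei matrix with parameter $t$, in each case of the size required. For $2 \leq \kappa \leq r - 1$, the rules of \cite[Section 4]{KP} produce respectively the $r \times r$ matrices
\[
\begin{pmatrix} 1 & H(\kappa - 1)^T \\ H(\kappa - 1) & R(\kappa - 1) \end{pmatrix}, \qquad
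\begin{pmatrix} 1 & * \\ 0 & R(\kappa) \end{pmatrix}, \qquad
\begin{pmatrix} 1 & a & * \\ 1 & b & \xi \\ 0 & H(\kappa - 1) & R(\kappa - 1) \end{pmatrix}.
\]
Here $*$ is a deterministic row and $\xi$ is an independent uniform row. The parameter $\kappa$ is binomial, with $r$ trials in the first two cases and $r - 1$ in the third. The other values of $\kappa$ have probability $O(r2^{-r})$ and will not matter.

\begin{theorem}
\label{tPell}
The $l^1$-distances from $\mu_r(\mathrm{Pell}_1)$, $\mu_r(\mathrm{Pell}_2)$ and $\mu_r(\mathrm{Pell}_3, (a, b))$ to $\pi$ equal
\[
\sigma \cdot \eta_\infty(2) (3/4)^r + O((5/8)^r),
\]
with $\sigma = \frac{22}{9}$, $\frac{11}{9}$ and $\frac{44}{27}$ respectively.
\end{theorem}

\begin{proof}
Fix $\kappa$ and eliminate the first row and column, using the top left entry as a pivot. In the first two cases this changes the bottom right block by a fixed symmetric matrix. So the corank has distribution $\mu_{r - 1, m}$, with $m = \lfloor (\kappa - 1)/2 \rfloor$ and $m = \lfloor \kappa/2 \rfloor$ respectively.

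In the third case we are left with a matrix $A$ of size $n = r - 1$. Its first row is $a + b$ followed by independent uniform entries. Replacing this row by zero gives a matrix $A'$ with $A' - A'^T = B_\kappa$. Put $m = \lfloor \kappa/2 \rfloor$. Since $\kappa \geq 2$, we have $Ae_1 \neq 0$. Let $U$ be a $k$-dimensional subspace with $e_1 \notin U$. The matrix $A'$ is a fixed matrix with zero first row plus a uniform symmetric form on $V/\langle e_1 \rangle$. So, as for (\ref{eIso}), $\PP(A'U = 0)$ is $2^{\binom k2 - (n - 1)k}$ if $U$ is isotropic and $0$ otherwise. Independently, the first row of $A$ kills $U$ with probability $2^{-k}$. Hence $f_A = f_{n, m} - g_{e_1}$, and (\ref{eg}) gives $\mu_A = \mu_{n, m} + 2^{-n}Z\mu_{n - 2, m - 1}$.

In all three cases, Theorem \ref{tLimit} and (\ref{eNu}) show that the distribution for given $\kappa$ is
\[
\pi + \tfrac13 4^{-m} Z^2\pi + O(16^{-m} + 2^{-r}).
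\]
The mean of $16^{-m}$ is $O((5/8)^r)$. Up to $O(r2^{-r})$, the mean of $4^{-m}$ is $(3/4)^r$ times $3$, $\frac32$ and $2$ respectively. Lemma \ref{lProfile} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CL}
H. Cohen and H. W. Lenstra. Heuristics on class groups of number fields. In \emph{Number theory, Noordwijkerhout 1983}, Lecture Notes in Math. 1068, Springer, 1984, 33--62.

\bibitem{FJSS}
A. Ferber, V. Jain, A. Sah and M. Sawhney. Random symmetric matrices: rank distribution and irreducibility of the characteristic polynomial. \emph{Math. Proc. Cambridge Philos. Soc.} 174 (2023), 233--246.

\bibitem{FK}
\'E. Fouvry and J. Kl\"uners. Cohen--Lenstra heuristics of quadratic number fields. In \emph{Algorithmic number theory}, Lecture Notes in Comput. Sci. 4076, Springer, 2006, 40--55.

\bibitem{FG}
J. Fulman and L. Goldstein. Stein's method and the rank distribution of random matrices over finite fields. \emph{Ann. Probab.} 43 (2015), 1274--1314.

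\bibitem{GR}
G. Gasper and M. Rahman. \emph{Basic hypergeometric series}. Second edition, Cambridge University Press, 2004.

\bibitem{Gerth}
F. Gerth. The $4$-class ranks of quadratic fields. \emph{Invent. Math.} 77 (1984), 489--515.

\bibitem{Gor}
E. Gorokhovsky. Nearly-symmetric matrices in the Cohen--Lenstra universality class. arXiv:2603.01432.

\bibitem{GL}
E. Gorokhovsky and M. Liu. $4$-rank distribution of Picard groups of hyperelliptic curves via $C$-symmetric matrices. arXiv:2602.23707.

\bibitem{KP}
P. Koymans and C. Pagano. Effective convergence of coranks of random R\'edei matrices. arXiv:2005.12899.

\bibitem{Redei}
L. R\'edei. Arithmetischer Beweis des Satzes \"uber die Anzahl der durch vier teilbaren Invarianten der absoluten Klassengruppe im quadratischen Zahlk\"orper. \emph{J. Reine Angew. Math.} 171 (1934), 55--60.

\bibitem{SW}
W. Sawin and M. M. Wood. The moment problem for random objects in a category. arXiv:2210.06279.

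\bibitem{Shen}
J. Shen. Quantitative universality for cokernels of matrices with symmetries. arXiv:2601.09704.

\bibitem{Smith}
A. Smith. $2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture. arXiv:1702.02325.

\bibitem{Wood}
M. M. Wood. The distribution of sandpile groups of random graphs. \emph{J. Amer. Math. Soc.} 30 (2017), 915--958.

\bibitem{XZ}
Y. Xu and X. Zhu. Error term in the Cohen--Lenstra heuristic via random matrix approach. arXiv:2308.02232.
\end{thebibliography}

\end{document}
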